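\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Missing edges in the prime graph on real class sizes}
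\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the prime graph on the real class sizes of a finite non-solvable group, the prime $2$ is adjacent to every other vertex. We also show that if $p$ is an odd prime and $2p$ divides no real class size of a finite group $G$, then $\OO^{p'}(G)$ is solvable. In particular, the exception for $\SL_3(2)$ can be removed from the It\^o--Michler theorem for real classes of Guralnick, Navarro and Tiep.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. An element of $G$ that is conjugate to its inverse is called real, and so is its conjugacy class. The graph $\Delta^*(G)$ has as vertices the primes that divide some real class size of $G$, two primes being adjacent when one real class size is divisible by both.

Dolfi, Navarro and Tiep \cite{DNT} showed that $\Delta^*(G)$ has at most two connected components. Dolfi, Pacifici and Sanus \cite{DPS} proved that $G$ is solvable if each real class size is odd or a power of $2$. Tong-Viet \cite[Theorem A]{TV} extended this by proving that $G$ is solvable whenever $\Delta^*(G)$ is disconnected. Later work includes Bonazzi's description of the groups whose real class sizes are prime powers \cite{Bo} and Zhang's examples of groups with a normal Sylow $2$-subgroup and disconnected graph \cite{Zh}; see also the survey \cite{So}.

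Our first result shows that a single missing edge at the prime $2$ already forces solvability.

\begin{thmA}
Let $G$ be a finite non-solvable group. Then $2$ is a vertex of $\Delta^*(G)$, and it is adjacent to every other vertex. In particular, $\Delta^*(G)$ is connected of diameter at most $2$.
\end{thmA}

For the prime graph on all class sizes, Casolo and Dolfi \cite[Theorem B]{CD} proved that $G$ is $\{p,q\}$-solvable whenever $p$ and $q$ are non-adjacent vertices. Theorem A is the real version of the case $q=2$. There is no such version for two odd primes.

\begin{ex}
The real class sizes of $\PSL_2(11)$ are $1$, $55$, $110$ and $132$, so $3$ and $5$ are non-adjacent vertices. This also shows that the bound on the diameter in Theorem A is attained.
\end{ex}

Guralnick, Navarro and Tiep \cite{GNT} proved that $G$ is $p$-solvable if the odd prime $p$ divides no real class size. For $p=3$ they assume that $\SL_3(2)$ is not a composition factor of $G$, and this assumption is retained in \cite{TV} and \cite{So}. Our second result drops it, and also weakens the arithmetic hypothesis.

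\begin{thmB}
Let $G$ be a finite group and let $p$ be an odd prime. If $2p$ divides no real class size of $G$, then $\OO^{p'}(G)$ is solvable and $G/\OO_{p',p}(G)$ has a normal Sylow $2$-subgroup.
\end{thmB}

Together with \cite{GNT} and \cite{IN}, this gives the It\^o--Michler theorem for real classes with no restriction on composition factors.

\begin{thmC}
Let $G$ be a finite group and let $p$ be an odd prime dividing no real class size of $G$. Then $\OO^{p'}(G)$ is solvable, $p$ divides the degree of no real-valued irreducible character of $G$, and $\OO^{2'}(G)$ has a normal Sylow $p$-subgroup $P$ with $P'\le\ZZ(\OO^{2'}(G))$.
\end{thmC}

The main obstacle is that real $2$-elements of a quotient need not lift to real elements, so our hypotheses do not pass to quotients in any evident way. We work instead in the normalizer of a Sylow $2$-subgroup of a solvable normal subgroup. For $\SL_3(2)$ we prove an inequality between numbers of conjugacy classes by means of twisted Frobenius--Schur indicators (Proposition \ref{prop:count}). The proofs depend on the classification of finite simple groups.

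\section{Real elements and orbits}

Throughout, groups and modules are finite and $p$ is an odd prime. We write $X^\infty$ for the last term of the derived series of $X$, and we call $X$ \emph{$2$-closed} if it has a normal Sylow $2$-subgroup. The Feit--Thompson theorem is used freely.

Let $X$ act on a set. A point is \emph{good} for $X$ if it is fixed by a Sylow $p$-subgroup of $X$, and \emph{bad} otherwise. It is \emph{special} for $X$ if its stabilizer is $2$-closed and has odd index; it is then fixed by exactly one Sylow $2$-subgroup of $X$. A point that is good, or special, for $X$ remains so for every normal subgroup of $X$. A point is good for $X$ if and only if it is good for $\OO^{p'}(X)$, and equivariant maps send good points to good points. Subgroups of $G$ act on $G$ by conjugation. A vector $v$ in a module is \emph{inverted} if its orbit contains $-v$.

\begin{lem}\label{lem:real}
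Let $G$ be a group and let $N\unlhd G$.
\begin{enumerate}
\item A real element $x$ is inverted by a $2$-element, and $x^2=1$ if $|x^G|$ is odd.
\item A real element of odd order of $G/N$ lifts to a real element of odd order of $G$.
\item $G$ is $2$-closed if and only if it has no nontrivial real element of odd order.
\item If all real $2$-elements of $G$ are central, then $G$ has a normal $2$-complement.
\end{enumerate}
\end{lem}

\begin{proof}
For (1)--(3) see \cite[Lemma 2.1]{TV}, \cite[Lemma 2.2]{GNT} and \cite[Proposition 6.4]{DNT}. By \cite[Theorem B]{IN2}, a group of odd order that acts on a $2$-group and fixes its real elements acts trivially. So (4) follows from Frobenius' normal complement theorem.
\end{proof}

We consider two conditions on a group $G$.
\begin{itemize}
\item[$(*)$] No real class size of $G$ is divisible by $2p$.
\item[$(**)$] Every real element of odd order of $G$ is good.
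\end{itemize}
Both pass to normal subgroups. By Lemma \ref{lem:real}, $(*)$ implies $(**)$, and $(**)$ passes to quotients. The next argument is taken from \cite[Lemma 3.1]{TV}.

\begin{lem}\label{lem:special}
If $G$ satisfies $(*)$, then every bad real element of $G$ is a special involution.
\end{lem}

\begin{proof}
A bad real element $i$ has odd class size, so it is an involution. Suppose that $\CC_G(i)$ has a real element $x\ne1$ of odd order. Then $ix$ is real of order greater than $2$, and hence good. Since $\CC_G(ix)\le\CC_G(i)$, this is impossible. So $\CC_G(i)$ is $2$-closed.
\end{proof}

The next two lemmas record the main results that we quote.

\begin{lem}[{\cite[Theorems 4.1 and A]{GNT}}]\label{lem:GNT}\leavevmode
\begin{enumerate}
\item Let $L$ be a non-abelian simple group of order divisible by $p$ that satisfies $(**)$. Then either $L\cong\PSL_2(q)$, where $q\ge7$ is a Mersenne prime and $p$ divides $(q-1)/2$, or $L\cong\M_{23}$ and $p=5$.
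\item Suppose that all real elements of $G$ are good, and, if $p=3$, that $\SL_3(2)$ is not a composition factor of $G$. Then $G$ is $p$-solvable.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Theorems 1--3]{GLPST}}]\label{lem:GLPST}\leavevmode
\begin{enumerate}
\item Let $Y\le\Sym_n$ be primitive. Suppose that a prime $r$ divides $|Y|$ but divides the size of no orbit of $Y$ on subsets. Then $Y\ge\Alt_n$ and $n=ar^s-1$ with $a<r$, or $(n,r)=(8,3)$, or $(n,r)=(5,2)$ and $Y$ is dihedral.
\item Let $N\ne1$ be a perfect irreducible subgroup of $\GL_d(2)$ all of whose orbits on vectors have odd size. If $N$ is primitive, then $N$ is transitive on nonzero vectors, or $N=\Alt_c$ on its deleted permutation module with $c\in\{2^s-2,2^s-1\}$, or $N=\M_{23}$ and $d=11$. If $N$ is imprimitive, then on the summands of an imprimitivity decomposition it induces a group $Y$ as in $(1)$, with $r=2$.
\end{enumerate}
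\end{lem}

The following fact is known (compare \cite{Do}); we include a short proof.

\begin{lem}\label{lem:colours}
If $X\le\Sym(\Omega)$ has order divisible by $p$, then some function $\Omega\to\{0,1,2\}$ is bad for $X$.
\end{lem}

\begin{proof}
Choose $\Gamma\subseteq\Omega$ minimal such that its setwise stabilizer $X_\Gamma$ induces on $\Gamma$ a group of order divisible by $p$, and let $\gamma\in\Gamma$. Suppose that $P\in\Syl_p(X)$ preserves $\{\gamma\}$, $\Gamma\setminus\{\gamma\}$ and $\Omega\setminus\Gamma$. By minimality $P$ acts trivially on $\Gamma\setminus\{\gamma\}$, and so on $\Gamma$. This is impossible, as $P\in\Syl_p(X_\Gamma)$.
\end{proof}

\begin{lem}\label{lem:pairs}
Let $M=\OO^{p'}(M)$ be a solvable group acting nontrivially on a module $W$ of characteristic $r\ne p$. Then some pair in $W\oplus W$ is bad for $M$.
\end{lem}

\begin{proof}
As $M$ is generated by $p$-elements, it acts nontrivially on some composition factor of $W$. So we may assume that $W$ is a faithful irreducible $\FF_rM$-module.

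Suppose that $W=W_1\oplus\dots\oplus W_n$ is an imprimitivity decomposition with $n>1$. The group induced on the summands has order divisible by $p$. Take a bad function $f$ as in Lemma \ref{lem:colours}, and take $0\neq w_j\in W_j$. Then $(\sum_{f(j)=1}w_j,\sum_{f(j)=2}w_j)$ is bad.

Now let $W$ be primitive. We may assume that all vectors of $W$ are good. By \cite[Theorem 10.4]{MW}, a primitive solvable linear group with this property, of order divisible by the odd prime $p$, is a group of semilinear maps of the field of order $|W|$, unless $p=3$ and $|W|=9$. The exception is excluded by $r\neq p$. If $\omega$ generates the field, then $(1,\omega)$ has trivial stabilizer.
\end{proof}

\begin{lem}\label{lem:nonabelian}
If $G$ satisfies $(**)$, then $\OO^{p'}(G)$ centralizes every non-abelian chief factor of $G$ of order prime to $p$.
\end{lem}

\begin{proof}
We may assume that the factor is a minimal normal subgroup $S_1\times\dots\times S_k$ with simple $S_j$. Suppose that $M=\OO^{p'}(G)$ does not centralize it.

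Assume first that $M$ normalizes each $S_j$. Then for some $S=S_j$, every Sylow $p$-subgroup of $G$ acts nontrivially on $S$. So each real element of odd order of $S$ is fixed by an automorphism of order $p$. As $p\nmid|S|$, the group $S$ is of Lie type over a field of order $q=q_0^p$, and these automorphisms are conjugate to field automorphisms \cite[Theorem 7.1.2]{GLS}. By Zsigmondy's theorem there is a prime $\ell$ modulo which $q_0$ has order $p$. There is a real element of order $\ell$ in a subgroup $\SL_2(q)$ or $\PSL_2(q)$ of $S$, or in a dihedral subgroup of order $2(q-1)$ if $S$ is a Suzuki group. Hence $\ell$ divides the order of the group of the same type over $\FF_{q_0}$. The order formula for this type therefore involves a cyclotomic polynomial $\Phi_e$ with $p\mid e$. By inspection of the order formulas, it then also has $q^{p-1}-1$ as a factor. Thus $p$ divides $|S|$, a contradiction.

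So $M$ has a nontrivial orbit on $\{S_1,\dots,S_k\}$. It induces a primitive group $Y$ on a system $\Sigma$ of maximal blocks in this orbit. The group $Y$ has order divisible by $p$ and satisfies $(**)$. Given $\Gamma\subseteq\Sigma$, multiply together nontrivial real elements of odd order, one from each $S_j$ lying in a block of $\Gamma$. The product is real of odd order, so $\Gamma$ is good for $Y$. If $p\ge5$, then $Y$ contains $\Alt(\Sigma)$ by Lemma \ref{lem:GLPST}(1), contrary to Lemma \ref{lem:GNT}(1). Hence $p=3$, and the $S_j$ are Suzuki groups. These have real elements of two distinct odd prime orders. The same construction now shows that every function $\Sigma\to\{0,1,2\}$ is good, contrary to Lemma \ref{lem:colours}.
\end{proof}

\begin{lem}\label{lem:frattini}
Suppose that $G$ satisfies $(**)$. Let $R$ be a solvable normal $p'$-subgroup of $G$, let $T\in\Syl_2(R)$, and put $H=\NN_G(T)$.
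\begin{enumerate}
\item In any action of $G$, a point fixed by $T$ is good for $G$ if and only if it is good for $H$.
\item An element of $\CC_G(T)$ that is special for $G$ is special for $H$.
\item In a chief factor of $H$ lying between $T$ and $R\cap H$, every inverted vector is good for $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $T$ fixes $\omega$, then $G=RH$ and $G_\omega=R_\omega H_\omega$ by the Frattini argument. So $|G:G_\omega|$ and $|H:H_\omega|$ have the same $p$-part.

(2) For such an element $j$ we have $T=\OO_2(\CC_G(j))\cap R$, so $\CC_G(j)\le H$.

(3) Such a chief factor $W$ has odd order. By the Jordan--H\"older theorem, it is $H$-isomorphic to a section of $(A\cap H)B/B$ for some chief factor $A/B$ of $G$ of odd order with $A\le R$. Note that $[A\cap H,T]\le A\cap T\le B$. Let $w\in W$ be inverted by $t\in H$; we may take $t$ to be a $2$-element. As $t$ acts semisimply on $A/B$, the vector $w$ has a preimage $a\in\CC_{A/B}(T)$ inverted by $t$. Now $a$ is a real element of odd order of $G/B$, so it is good for $G$. By (1) it is good for $H$, and hence so is $w$.
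\end{proof}

\section{Counting real classes}

Let $R\unlhd G$. Write $\sigma$ both for inversion on the set of conjugacy classes of $R$ and for complex conjugation on $\Irr(R)$. We call a $G$-orbit on either set \emph{real} if it is $\sigma$-invariant.

\begin{lem}\label{lem:brauer}
Let $R$ be a normal $p'$-subgroup of $G$. The number of real classes of $G$ that lie in $R$ and have size divisible by $p$ equals the number of real $G$-orbits on $\Irr(R)$ of size divisible by $p$.
\end{lem}

\begin{proof}
The first number counts the real $G$-orbits of size divisible by $p$ on the classes of $R$. On either set, the number of all real orbits is the average over $g\in G$ of the number of fixed points of $g\sigma$. By Brauer's permutation lemma \cite[Theorem 6.32]{Is}, the two averages agree. It remains to compare the real orbits of $p'$-size.

Let $P\in\Syl_p(G)$. By Sylow's theorem, these orbits correspond bijectively to the real $\NN_G(P)$-orbits on the fixed points of $P$. The Glauberman correspondence identifies the $P$-invariant irreducible characters of $R$ with $\Irr(\CC_R(P))$, and $K\mapsto K\cap\CC_R(P)$ identifies the $P$-invariant classes of $R$ with the classes of $\CC_R(P)$; see \cite[Chapter 13]{Is}. Both maps commute with $\NN_G(P)$ and with $\sigma$. Now apply the first paragraph to the action of $\NN_G(P)$ on $\CC_R(P)$.
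\end{proof}

For an involution $s\in G/R$, regarded as a coset, and for $\theta\in\Irr(R)$, put
\[
\eps_s(\theta)=\frac1{|R|}\sum_{g\in s}\theta(g^2).
\]
This is the twisted Frobenius--Schur indicator used by Gow \cite{Gow}. It equals $\pm1$ if $\theta^s=\bar\theta$, and $0$ otherwise. Clearly $\eps_{s^g}(\theta^g)=\eps_s(\theta)=\eps_s(\bar\theta)$ for $g\in G$.

\begin{prop}\label{prop:count}
Let $R$ be a normal $3'$-subgroup of $G$ with $L=G/R\cong\SL_3(2)$. Suppose that no real element of $G$ has an image of even order in $L$. Let $\beta$ be the number of real classes of $G$ that lie in $R$ and have size divisible by $3$. Fix $u\in L$ of order $4$, and let $m$ be the number of classes $K$ of $R$ with $K^u=K^{-1}$. Then
\[
m\le4\beta .
\]
The inequality is strict if some real-valued $\theta\in\Irr(R)$ has stabilizer $X$ in $L$ such that $X\cong C_7$, or $X\cong\Alt_4$, or $X\cong\Sym_4$ and $\eps_s(\theta)=1$ for all involutions $s\in X$.
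\end{prop}

\begin{proof}
For an involution $s\in L$ and $x\in R$, let $f_s(x)$ be the number of $g\in s$ with $g^2=x$. Then $f_s=\sum_\theta\eps_s(\theta)\theta$. If $g^2=h^2$, then $g$ inverts $g^{-1}h$. So if $s,t\in L$ are involutions and $st$ has even order, then $f_s$ and $f_t$ have disjoint supports, and
\begin{equation}\label{eq:orth}
\sum_{\theta\in\Irr(R)}\eps_s(\theta)\eps_t(\theta)=0 .
\end{equation}
Let $A(\theta)$ and $B(\theta)$ be the sums of $\eps_s(\theta)\eps_t(\theta)$ over the unordered pairs of involutions $\{s,t\}$ with $st$ of order $2$ and $4$, respectively. Let $C(\theta)$ be the number of elements of order $4$ in $L$ that send $\theta$ to $\bar\theta$. Put $w=4A-B-2C$. The $42$ elements of order $4$ in $L$ are conjugate, so \eqref{eq:orth} and Brauer's permutation lemma give
\[
\sum_\theta w(\theta)=-84m .
\]

The function $w$ is constant on $L$-orbits and vanishes on the non-real ones. Let $\theta$ lie in a real orbit. Let $X_0$ and $X$ be the stabilizers in $L$ of $\theta$ and of $\{\theta,\bar\theta\}$. The elements sending $\theta$ to $\bar\theta$ form the set $X=X_0$ if $\theta=\bar\theta$, and the coset $X\setminus X_0$ otherwise. Attach to the orbit the number
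\[
\Psi=\frac{2w(\theta)}{|X_0|}+4\delta ,
\]
where $\delta=1$ if the orbit size $168/|X_0|$ is divisible by $3$, and $\delta=0$ otherwise. By Lemma \ref{lem:brauer}, the sum of $\Psi$ over the real orbits is $4\beta-m$.

If $4\nmid|X|$, then $w(\theta)=0$ and $\Psi=4\delta$. For the other cases we use the fact that $\eps_s(\theta)$ is constant on each $X$-class of involutions. In the table below, $\gamma=\pm1$ is its value on the involutions that are squares in $X$, and $\alpha,\alpha'=\pm1$ are its values on the other classes.
\[
\begin{array}{cc|ccc|c}
X&X_0&A&B&C&\Psi\\ \hline
C_2^2&C_2^2&\ge-1&0&0&\ge2\\
C_2^2&C_2&\ge-1&0&0&\ge0\\
C_4&C_4&0&0&2&2\\
C_4&C_2&0&0&2&0\\
D_8&D_8&2+2\gamma(\alpha+\alpha')&4\alpha\alpha'&2&5+2\gamma(\alpha+\alpha')-\alpha\alpha'\\
D_8&C_4&2&4\alpha\alpha'&0&8-2\alpha\alpha'\\
D_8&C_2^2&1&0&2&4\\
\Alt_4&\Alt_4&3&0&0&2\\
\Sym_4&\Sym_4&6+6\alpha\gamma&12\alpha\gamma&6&1+\alpha\gamma\\
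\Sym_4&\Alt_4&3&0&6&0\\
L&L&42&84&42&0
\end{array}
\]
Thus $\Psi\ge0$ always, and $\Psi>0$ in the three cases named in the statement.
\end{proof}

\section{Proofs of Theorems B and C}

We begin with modules for the groups in Lemma \ref{lem:GNT}(1). Let $q\ge7$ be a Mersenne prime. By Dickson's theorem \cite[II.8.27]{Hu}, a proper subgroup of $\PSL_2(q)$ of order divisible by $4$ is a $2$-group, $\Alt_4$, $\Sym_4$ or $\Alt_5$. The centralizer of an involution is a dihedral Sylow $2$-subgroup of order $q+1$.

For $\M_{23}$ we use \cite{Atlas}. This group acts on a Steiner system with $23$ points, whose blocks have $7$ points; distinct blocks share at most $3$ points. The stabilizer of a block is $E{:}\Alt_7$, where $E\cong C_2^4$ fixes the block pointwise and is regular on its complement. The only transitive maximal subgroup is $23{:}11$, and no proper subgroup of $\M_{22}$ is transitive on $22$ points.

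\begin{lem}\label{lem:odd}
Let $L$ and $p$ be as in the conclusion of Lemma $\ref{lem:GNT}(1)$. If $r$ is an odd prime, then every nontrivial irreducible $\FF_rL$-module $W$ contains a bad inverted vector.
\end{lem}

\begin{proof}
Suppose that all inverted vectors are good.

(a) Let $L=\PSL_2(q)$. If $w\ne0$ is inverted, then the stabilizer $X_w$ of $\{w,-w\}$ has order divisible by $p$ and has a subgroup of index $2$. So if $4$ divides $|X_w|$, then $X_w\cong\Sym_4$ and $w$ affords its sign character.

Let $u\in L$ have order $4$, put $t=u^2$, and let $U$ be the $(-1)$-eigenspace of $u$. Since all involutions of $L$ are conjugate, every nontrivial character of every four-subgroup has the same multiplicity $d\ge1$ in $W$, and $\dim[W,t]=2d$. A subgroup $\Sym_4$ containing $u$ is the normalizer of one of the $(q+1)/4$ four-groups containing $t$, and its sign vectors form a space of dimension at most $d$. These spaces cover $U$, so
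\[
|U|-1\le\tfrac14(q+1)(r^d-1).
\]

Let $D\ni u$ be dihedral of order $8$, with four-subgroups $E_1$ and $E_2$. Let $U_j$ be the eigenspace of $E_j$ for the character with kernel $\langle t\rangle$. For $0\ne w\in U_1$ we have $t\in\OO_2(X_w)$. The centralizer of $t$ in $X_w$ contains $E_1$ and the unique cyclic subgroup $\langle u\rangle$ of order $4$ in $\CC_L(t)$, so it equals $D$. Hence $E_2=\OO_2(X_w)$ fixes $w$, and $u$ inverts $w$. By symmetry, $U_1\cap U_2=0$ and $U_1+U_2\le U$. Therefore $r^d+1\le(q+1)/4$.

In particular $q>7$ and $r\ne q$. Restriction to a Borel subgroup gives $\dim W\ge(q-1)/2\ge2r^d+1>6d$. On the other hand, a Sylow $2$-subgroup is now maximal, so $L$ is generated by three involutions. Hence $\dim W\le6d$, a contradiction.

(b) Let $L=\M_{23}$, and let $w$ afford a nontrivial character of $E$. Then $w$ is fixed by some $x$ of order $5$. So $Y=\langle E,x\rangle$ satisfies $E\not\le\OO^2(Y)$. If $x$ stabilizes the block $B$ fixed by $E$, then $E=[E,x]\le\OO^2(Y)$, because $|\CC_L(x)|=15$. So $B^x\ne B$. The points outside $B\cap B^x$ lie in one $Y$-orbit, and $Y$ fixes the at most three points outside this orbit. If $Y$ fixes at most one point, then it is $\M_{23}$ or $\M_{22}$, and so is perfect. Otherwise $Y$ lies in a two-point stabilizer $\PSL_3(4)$. There $E$ and $E^x$ are the elation groups of two distinct axes in the projective plane of order $4$, and they generate a perfect group $2^4{:}\SL_2(4)$. In each case $E\le\OO^2(Y)$, a contradiction.
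\end{proof}

Let $S\in\Syl_2(L)$, let $S\le X\le L$, and let $V$ be an $\FF_2L$-module. The relative trace from $S$ to $X$ projects $\CC_V(S)$ onto $\CC_V(X)$, and it commutes with module homomorphisms. Hence, if $(V_j)$ is a composition series of $V$ and $Z_j$ is the image of $\CC_{V_j}(S)$ in $V_j/V_{j-1}$, then
\begin{equation}\label{eq:trace}
|\CC_V(S):\CC_V(X)|=\prod_j|Z_j:\CC_{Z_j}(X)| .
\end{equation}
We also use the fact that the codimension of a fixed space in $V$ is at least the sum of the corresponding codimensions in the composition factors.

\begin{lem}\label{lem:even}
Let $L$ and $p$ be as in the conclusion of Lemma $\ref{lem:GNT}(1)$, and let $S\in\Syl_2(L)$. Let $V$ be an $\FF_2L$-module in which every vector is good or special, and some vector is special. Then $L\cong\SL_3(2)$ and $p=3$. Moreover, $|\CC_V(S):\CC_V(L)|=4$, and $|\CC_V(S):\CC_V(X)|=2$ for both subgroups $X\cong\Sym_4$ containing $S$.
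\end{lem}

\begin{proof}
Let $P\in\Syl_p(L)$. The conjugates of $\CC_V(P)$ and $\CC_V(S)$ cover $V$.

(a) Suppose that $L=\PSL_2(q)$ with $q\ge31$, and let $g\in L$ have order $16$. The stabilizer of a vector fixed by $g^2$ is $L$ or a Sylow $2$-subgroup. In the latter case it is $\CC_L(g^8)$, so in both cases it contains $g$. Thus $\ker(g-1)^2=\ker(g-1)$ on $V$, and the unipotent element $g$ acts trivially. Then $L$ acts trivially, and no vector is special.

(b) Suppose that $L=\M_{23}$. The character table shows that an element of order $23$ is a product of two elements of order $5$, and also of two elements of order $8$. So $L$ is generated by two conjugates of $P$, and by two conjugates of $S$. In a nontrivial composition factor of dimension $d$, both fixed spaces therefore have codimension at least $d/2$. Since $|L:P|+|L:S|<2^{22}$, the covering forces $d<44$. By \cite{JLPW}, each nontrivial composition factor is then one of the two modules of dimension $11$. These are the even subcode of the Golay code $\mathcal G\le\FF_2^{23}$, and $\FF_2^{23}/\mathcal G$.

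Each coset of $\mathcal G$ has a unique representative of weight at most $3$. So in both modules every $S$-fixed vector is represented by a union of $S$-orbits of points. These orbits have sizes $1,2,4,16$, and they are also the orbits of a subgroup $X=E{:}\Sym_4$ containing $S$. By \eqref{eq:trace}, $\CC_V(S)=\CC_V(X)$. As $X$ is not $2$-closed, no vector is special.

(c) Hence $L\cong\SL_3(2)$ and $p=3$. The irreducible modules have dimensions $1,3,3,8$. Their fixed spaces have codimensions $0,2,2,6$ for $P$ and $0,2,2,7$ for $S$. As $V$ is covered by $28+21<2^6$ fixed spaces, it has at most two nontrivial composition factors, each of dimension $3$. In such a factor, $S$ fixes a unique nonzero vector, and exactly one of the two groups $X$ fixes this vector. Since there is a special vector, $\CC_V(X)<\CC_V(S)$ for both groups $X$. The claims now follow from \eqref{eq:trace}.
\end{proof}

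We can now prove Theorem B.

\begin{thm}\label{thm:B}
If $G$ satisfies $(*)$, then $\OO^{p'}(G)$ is solvable, all good elements lie in $\OO_{p',p}(G)$, and $G/\OO_{p',p}(G)$ is $2$-closed.
\end{thm}

\begin{proof}
It suffices to prove that $G$ is $p$-solvable. Indeed, the three claims then follow in turn from Lemma \ref{lem:nonabelian}, the Hall--Higman lemma, and Lemma \ref{lem:real}(2),(3). Let $G$ be a group of least order that satisfies $(*)$ and is not $p$-solvable. Its proper normal subgroups are $p$-solvable. So $G$ is perfect, it has a unique maximal normal subgroup $R$, and $L=G/R$ is as in Lemma \ref{lem:GNT}(1).

The Schur multiplier of $L$ has order at most $2$. The centralizer of a Sylow $p$-subgroup of $L$ has odd order, so every element of $G$ whose image in $L$ has even order is bad.

\medskip
(1) \emph{$R$ is a solvable $p'$-group.}

Let $\overline G=G/\OO_{p'}(G)$. Every real element of odd order of $\overline G$ centralizes $\OO_p(\overline G)$, and some such element lies outside $\overline R$. Hence $\OO_p(\overline G)$ is central. By the Hall--Higman lemma, $\overline R$ is a central $p$-subgroup of the perfect group $\overline G$, so $\overline R=1$. As $G=\OO^{p'}(G)$, Lemma \ref{lem:nonabelian} shows that $R$ is solvable.

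\medskip
Let $T\in\Syl_2(R)$, and put $H=\NN_G(T)$, $N=H^\infty T$ and $V=\Omega_1(\ZZ(T))$.

\medskip
(2) \emph{We have $H/T=(R\cap H)/T\times N/T$, $N/T\cong L$ and $\CC_G(T)\le R$.}

Let $Y=N\cap R$, so that $N/Y\cong L$. Suppose that $Y>T$, and let $Y/Y_1$ be a chief factor of $H$ with $T\le Y_1$. It has odd order and $N/Y_1$ is perfect, so $L$ acts nontrivially on it. By Clifford's theorem and Lemma \ref{lem:odd}, it contains a bad inverted vector. This contradicts Lemma \ref{lem:frattini}(3). So $Y=T$, which gives the first two claims.

If $\CC_G(T)\not\le R$, then $\CC_G(T)^\infty$ is a subgroup of $N$ that maps onto $L$ with central kernel. It is thus isomorphic to $L$ or $\SL_2(q)$, and contains a real element of order $4$ outside $R$. This element is bad, contrary to Lemma \ref{lem:special}.

\medskip
(3) \emph{Every bad real element of $G$ has a conjugate in $V$. Furthermore, $L\cong\SL_3(2)$ and $p=3$.}

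A bad real element is an involution centralizing a Sylow $2$-subgroup. So it has a conjugate in $\CC_G(T)=\CC_R(T)$, and this conjugate lies in $V$. Regard $V$ as a module for $L\cong N/T$. By Lemmas \ref{lem:special} and \ref{lem:frattini}, a vector is good for $L$ if it is good for $G$, and special for $L$ otherwise. If $L\not\cong\SL_3(2)$, then $G$ has a bad real element by Lemma \ref{lem:GNT}(2), and this contradicts Lemma \ref{lem:even}.

\medskip
In particular, no real element of $G$ has an image of even order in $L$. So Proposition \ref{prop:count} applies, and we adopt its notation.

\medskip
(4) \emph{We have $m\ge4\beta$.}

We may assume that $\beta>0$, so Lemma \ref{lem:even} applies to $V$. Let $u\in S\in\Syl_2(L)$, let $X_1$ and $X_2$ be the subgroups $\Sym_4$ containing $S$, and put $Z=\CC_V(S)$. Every class $K$ of $R$ that meets $Z$ satisfies $K^u=K=K^{-1}$. By (2), the action of $R\cap H$ on $V$ commutes with that of $L$. By Burnside's fusion lemma, elements of $Z$ that are conjugate in $R$ are conjugate in $R\cap H$. So $m$ is at least the number of orbits of $R\cap H$ on $Z$.

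The four-group $Z/\CC_V(L)$ has distinct subgroups $\CC_V(X_j)/\CC_V(L)$ of order $2$. Both are invariant under $R\cap H$, which therefore acts trivially on $Z/\CC_V(L)$. The kernel of the trace from $S$ to $L$ is an invariant complement to $\CC_V(L)$ in $Z$. Hence the four cosets of $\CC_V(L)$ in $Z$ contain equally many orbits. Each of the $\beta$ bad real classes meets $Z$ in a special vector, and all special vectors of $Z$ lie in the single coset $Z\setminus(\CC_V(X_1)\cup\CC_V(X_2))$. This proves (4).

\medskip
By (2), $R$ is not central. Let $W=[R,G]/R_0$ be a chief factor of $G$. Since $G$ is perfect, $[R,G,G]=[R,G]$. So $W$ is a nontrivial module for $G/[R,G]$, and this group is $L$ or $\SL_2(7)$.

\medskip
(5) \emph{$R/R_0$ is an elementary abelian $2$-group.}

Suppose that $W$ has odd characteristic $r$; then $r\ge5$. By $(**)$ its inverted vectors are good. So Lemma \ref{lem:odd} shows that $W$ is a faithful module for $\SL_2(7)$. The central involution inverts $W$, and thus $W$ is covered by the fixed spaces of the $28$ subgroups of order $3$. Their codimension $c>0$ is even, because elements of order $3$ are real. From $r^c\le28$ we get $r=5$ and $c=2$. Two subgroups of order $3$ generate a subgroup $\SL_2(3)$, which fixes no nonzero vector, so $\dim W\le4$. But $7\nmid|\GL_4(5)|$.

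So $W$ is a $2$-group. It is central in the $2$-group $R/R_0$ and has index at most $2$, so $R/R_0$ is abelian. The squares in $R/R_0$ form a $G$-invariant subgroup of $W$ of order at most $2$, which must be trivial.

\medskip
\textbf{The final contradiction.}
By (4), it suffices to find a character giving strict inequality in Proposition \ref{prop:count}. The $\FF_2L$-module $\Lambda=\Irr(R/R_0)$ consists of real-valued characters. Its composition factors are $W^*$ and at most one trivial module.

If $\dim W=8$, then $W^*$ is projective, and so it is a summand of $\Lambda$. It is the module of $3\times3$ matrices of trace zero, in which a matrix of order $7$ has stabilizer $C_7$, as required.

Let $\dim W=3$, and take $\theta\in\Lambda$ nontrivial on $W$. Its stabilizer is $\Alt_4$ or $\Sym_4$, and we may assume the latter. Let $\theta_0$ be the product of the seven conjugates of $\theta$. The seven conjugates of $\theta\theta_0$ have product $1$, so they generate a nonzero submodule without trivial composition factors. Taking its common kernel, we obtain a quotient $\overline G$ of $G$ in which $\overline R$ is irreducible of order $8$.

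We claim that the involutions of $L$ lift to involutions of $\overline G$. Let $U\le\overline R$ have order $4$, and let $E=\CC_{\overline G}(U)$. Then $E/\overline R$ is a four-group with normalizer $\Sym_4$ in $L$. Each element of $E\setminus\overline R$ has centralizer $U$ in $\overline R$, so its square lies in $U$. Thus $E/U$ is elementary abelian. Let $P\le\NN_{\overline G}(E)$ have order $3$; then $[E/U,P]$ is a complement to $\overline R/U$. By the Frattini argument, some $h$ normalizing $E$ and $P$ maps to a transposition of $\Sym_4$. It fixes some $gU\ne U$ in $[E/U,P]$, and so it fixes both $g^2$ and the subgroup $[\overline R,g]$ of order $2$ in $U$. As $h$ acts nontrivially on $U$, we get $g^2=[v,g]$ for some $v\in\overline R$. Then $gv$ is an involution. The claim follows, since all involutions of $L$ are conjugate.

Now a nontrivial $\lambda\in\Irr(\overline R)$ has stabilizer $\Sym_4$. If an involution $g\in\overline G$ fixes $\lambda$, then $\lambda((gv)^2)=\lambda(v^g)\lambda(v)=1$ for all $v\in\overline R$. So $\eps_s(\lambda)=1$ for all involutions $s$ in the stabilizer. Hence $m<4\beta$, contrary to (4).
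\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem \ref{thm:B}, $\OO^{p'}(G)$ is solvable. In particular, if $p=3$, then $\SL_3(2)$ is not a composition factor of $G$. Under this condition the other assertions are known: they follow from \cite[Theorem B]{GNT} and \cite[Theorem A]{IN}, as in \cite[Lemma 2.7]{TV}.
\end{proof}

\section{Proof of Theorem A}

We need three lemmas on special points.

\begin{lem}\label{lem:coset}
Let $X$ act on an $\FF_2$-space and stabilize a coset $v+U$ of a subspace $U$. If all vectors of $v+U$ are special for $X$, then $X$ is $2$-closed and $\OO_2(X)$ centralizes $U$.
\end{lem}

\begin{proof}
The fixed points of $S\in\Syl_2(X)$ in $v+U$ form a coset of $\CC_U(S)$, and these cosets partition $v+U$ as $S$ varies. So $|\Syl_2(X)|=|U:\CC_U(S)|$. This number is both odd and a power of $2$.
\end{proof}

\begin{lem}\label{lem:iN}
Let $N\unlhd H$ and let $i\in H$ be an involution. If every real element of $H$ in $iN$ is a special involution, then $N$ is solvable.
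\end{lem}

\begin{proof}
We may assume that $N$ is perfect. Note that $i\notin N$, as $1$ is real. If $j\in iN$ and $z\in N$ are involutions, then $jz$ is inverted by $j$. So $jz$ is an involution, and $j$ commutes with $z$. Taking $j=i$, and then $j=iz'$ for an involution $z'\in N$, we see that the involutions of $N$ generate an elementary abelian group $U$. Put $A=\langle i\rangle\times U$.

For $j\in iU$, let $S_j=\OO_2(\CC_H(j))$. This is a Sylow $2$-subgroup of $H$ containing $A$. The involutions of $S_j\cap N\langle i\rangle=(S_j\cap N)\times\langle j\rangle$ generate $A$, so $S_j\le\NN_H(A)$. Hence all points of $iU=A\setminus N$ are special for $\NN_H(A)$. By Lemma \ref{lem:coset}, $S_i$ centralizes $U$. As $N$ is generated by its Sylow $2$-subgroups, $U\le\ZZ(N)$.

Let $y$ be a real $2$-element of $N$. After conjugation, $y$ is a real element of $S_i\cap N$. Then $iy$ is real, so $y^2=1$ and $y\in\ZZ(N)$. By Lemma \ref{lem:real}(4), $N$ is solvable.
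\end{proof}

\begin{lem}\label{lem:field}
Let $U$ be an $\FF_2$-space and let $N\ne1$ be a perfect irreducible subgroup of $\GL(U)$. Suppose that every nonzero vector is special, and put $F=\End_N(U)$. Then $|F|-1$ divides $|N|$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:GLPST}(2). If $N$ is transitive on nonzero vectors, then $|F|-1$ divides $|U|-1$, which divides $|N|$. In the other primitive cases $U$ is absolutely irreducible, so $|F|=2$.

Suppose that $U=U_1\oplus\dots\oplus U_n$ is an imprimitivity decomposition. Then $N$ induces $\Alt_n$ on the summands, where $n=2^s-1\ge7$. Put $k=|U_1|-1$; irreducibility gives $k\ge3$. Each Sylow $2$-subgroup fixes a nonzero vector in some $U_j$, and no two fix the same one. So there are at most $nk$ Sylow $2$-subgroups. Each has $s$ orbits on the summands, and hence fixes at most $k^s$ of the $k^n$ vectors with no zero component. Thus $k^{n-s-1}\le n$, which is false.
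\end{proof}

By Lemma \ref{lem:real}, a non-solvable group has a real class of even size. So Theorem A is equivalent to the following statement.

\begin{thm}
If $G$ satisfies $(*)$ and has a bad real element, then $G$ is solvable.
\end{thm}

\begin{proof}
Suppose that $G$ is non-solvable. Let $i$ be a bad real element, so that $i$ is a special involution. Put $D=\OO_{p'}(G)$. By Theorem \ref{thm:B}, both $\OO^{p'}(G)$ and $G/D$ are solvable, so $D$ is not.

Let $R$ be the largest solvable normal subgroup of $D$, and choose $T\in\Syl_2(R)$ centralized by $i$. Put
\[
H=\NN_G(T),\qquad N=H^\infty,\qquad M=\OO^{p'}(H),\qquad V=\Omega_1(\ZZ(T)).
\]
Since $G=RH$, the group $N$ is a nontrivial perfect subgroup of $D$. The group $M$ is solvable.

We use the following remark twice. Let $X$ be an irreducible $\FF_r[N\times M]$-module, with $r\ne p$, on which both $N$ and $M$ act nontrivially. Then $X=U\otimes_FW$, where $U$ is an irreducible $N$-module, $F=\End_N(U)$, and $M$ acts $F$-linearly and nontrivially on $W$. By Lemma \ref{lem:pairs}, there is a pair $(w_1,w_2)$ in $W\oplus W$ that is bad for $M$. For every such pair and all $F$-independent $u_1,u_2\in U$, the vector
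\begin{equation}\label{eq:tensor}
u_1\otimes w_1+u_2\otimes w_2
\end{equation}
is bad for $M$, because it has the same stabilizer in $M$ as the pair.

\medskip
(1) \emph{We have $[N,M]\le T$.}

Note that $[N,M]\le D\cap\OO^{p'}(G)\le R$. Suppose that $Y=[N,M]T$ is larger than $T$, and let $Y/Y_1$ be a chief factor of $H$ with $T\le Y_1$. It is abelian of order prime to $2p$, and the actions of $N$ and $M$ on it commute. If $N$ acted trivially, the three subgroups lemma would give $[N,M]\le Y_1$. If $M$ acted trivially, coprime action would give $[N,P]=[N,P,P]\le Y_1$ for all $P\in\Syl_p(H)$, with the same consequence. So neither of the normal subgroups $N$ and $M$ fixes a nonzero vector of $Y/Y_1$.

Let $X=U\otimes_FW$ be an irreducible $(N\times M)$-submodule of $Y/Y_1$. Some $t\in N$ induces an involution on $U$. This has determinant $1$ over $F$, so $t$ inverts two $F$-independent vectors $u_1,u_2$. Then \eqref{eq:tensor} is an inverted vector that is bad for $H$, contrary to Lemma \ref{lem:frattini}(3).

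\medskip
(2) \emph{We have $i\in V$.}

If $i\notin D$, then $iD$ is disjoint from $\OO_{p',p}(G)$, so it consists of bad elements. Lemmas \ref{lem:special} and \ref{lem:iN} would then make $D$ solvable. So $i\in D$.

Let $N_0=\CC_G(T)^\infty$, a normal subgroup of $H$. By (1), $[N_0,M,N_0]=1$, so $N_0$ centralizes $M$ by the three subgroups lemma. All elements of $iN_0$ therefore have the same centralizer in $M$, and they all centralize $T$. By Lemma \ref{lem:frattini}(1), they are all bad for $G$. The real ones are thus involutions that are special for $H$, by Lemmas \ref{lem:special} and \ref{lem:frattini}(2). Lemma \ref{lem:iN} gives $N_0=1$. Hence $\CC_D(T)R$ is a solvable normal subgroup of $G$ contained in $D$, so it equals $R$. It follows that $i\in\CC_R(T)$, and $i\in V$.

\medskip
By (1), $V$ is an $\FF_2[N\times M]$-module.

\medskip
(3) \emph{In every section of the module $V$, a vector that is bad for $M$ is special for $N$.}

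For $V$ itself this follows from Lemmas \ref{lem:special} and \ref{lem:frattini}. If a coset $v+V_0$ of a submodule is bad for $M$, then so is each of its elements. The stabilizer of this coset in $N$ contains $\CC_N(v)$, so it has odd index. It is $2$-closed by Lemma \ref{lem:coset}.

\medskip
(4) \emph{Both $N$ and $M$ act nontrivially on some composition factor $X$ of $V$.}

If $M$ centralizes $[V,N]$, then the $N$-invariant coset $i+[V,N]$ consists of vectors that are bad for $M$. By (3) and Lemma \ref{lem:coset}, $N$ is then $2$-closed, which is absurd. So $V_1=[V,N,M]=[V,M,N]$ is nonzero. As $N=\OO^2(N)$ and $M=\OO^2(M)$, we have $V_1=[V_1,N]=[V_1,M]$. Any irreducible quotient of $V_1$ will do.

\medskip
\textbf{The final contradiction.}
Write $X=U\otimes_FW$ as above, and suppose that $\dim_FW\ge2$. We can choose the bad pair $(w_1,w_2)$ to be $F$-independent. Indeed, if a bad pair is dependent, then one of its entries is bad, and we may replace the other entry. Let $t\in N$ induce an involution on $U$, and choose $u_1$ with $u_2=u_1t\ne u_1$. These two vectors are $F$-independent, as $t$ is unipotent on $U$. So \eqref{eq:tensor} is bad for $M$. Its stabilizer in $N$ is $\CC_N(u_1)\cap\CC_N(u_2)$, which has index $2$ in the stabilizer of $\{u_1,u_2\}$. This contradicts (3).

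Hence $\dim_FW=1$, and $M$ acts on $X=U$ as a nontrivial $p$-group of scalars. In particular, $p$ divides $|F|-1$. Every nonzero vector of $U$ is bad for $M$, and so is special for $N$ by (3). Lemma \ref{lem:field}, applied to $N/\CC_N(U)$, shows that $p$ divides $|N|$. This is impossible, because $N\le\OO_{p'}(G)$.
\end{proof}

\end{document}
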